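# Spin dependent structure function $g_2(x)$ at large $x$. Two-loop evolution and numerical estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large $x$ the twist-3 part of $g_2$ is an overlap of nucleon wave functions which differ by one gluon. Its scale dependence has been known only to one loop. I obtain the two-loop anomalous dimension of the state which governs $g_2$, for large moments and in the limit $N_c\to\infty$ at fixed $n_f/N_c$. The quark-loop part is calculated directly for an arbitrary wave function. The gluonic part follows from a relation between $g_2$ and the twist-2 structure function $F_L$, which is known to three loops. For three colours and flavours the correction multiplies the scaling violation of $(g_1+g_2)/F_1$ by $1+3.0\,\alpha_s$.

## 1 Introduction

Data on $g_2$ are now used in global determinations of the quark-gluon correlations in the nucleon [1]. In the parton picture of Ter-Isaakyan [2], $g_2$ is a sum of two interference terms. One connects wave functions with different orbital momenta, and the other connects wave functions with different numbers of gluons. That result holds at tree level and at a low scale, so it must be evolved before it is compared with data.

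The one-loop evolution is known [3]. Ali, Braun and Hiller [4] found that at large $N_c$ it closes on $g_2$ itself, and the $1/N_c^2$ corrections were studied in [5]. The one-loop coefficient function is also known [6]. A next-to-leading order (NLO) prediction needs the two-loop anomalous dimension as well. To my knowledge it has not been obtained for $g_2$. The recent two-loop work [7] concerns the Qiu–Sterman function, a different projection of the correlator.

In this paper I find this anomalous dimension for large moments $N$ in the planar limit. Let $g_T=g_1+g_2$ and $a=\alpha_s(Q)/4\pi$. For the Ali–Braun–Hiller state the result is

$$
\frac{d}{d\ln Q^2}\ln\frac{g_T(N,Q)}{F_1(N,Q)}=-N_c\,a-\kappa_1a^2+O(a^3),
$$

$$
\boxed{\;\kappa_1=N_c^2\Big(\frac{59}{18}-2\zeta_2+14\zeta_3\Big)+N_cn_f\Big(\frac59-4\zeta_3\Big)\;}\tag{1}
$$

It does not depend on the factorization scheme.

The closest earlier work is that of Grewal, Manohar and Roy [8], who factorized $g_2$ at $x\to1$ and computed its ingredients to one loop. The factorization of $F_L$ was developed in [9], and its large-$x$ evolution kernel was analysed in [10]. I use these factorization formulae as input. The new step is to notice that $F_L$ averages a common hard amplitude with exactly the weight of the Ali–Braun–Hiller state, and so fixes its two-loop anomalous dimension.

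Section 2 derives this relation. Section 3 gives the two-loop calculation, and Section 4 gives numerical estimates.

## 2 Quark-parton interpretation of $g_2(x)$ at large $x$

I consider flavour nonsinglet structure functions with massless quarks. Terms proportional to the sum of the quark charges are omitted, since this sum vanishes for $u,d,s$. The notation is $\bar u=1-u$, $G(N)=\int_0^1dx\,x^{N-1}G(x)$ and $L=\ln N+\gamma_E$.

By the equations of motion, the tree-level result can be written as [6]

$$
g_T(x)=\frac{\bar g(x)}{x}+\int du\,F(x,u).\tag{2}
$$

Here $\bar g$ is the orbital overlap of [2]. For $0<u<1$, $F(x,u)$ is the overlap of two wave functions. In one the struck quark has momentum fraction $x$. In the other it is replaced by a quark with fraction $ux$ and a gluon of opposite helicity with fraction $\bar ux$, at the same transverse point.

I work at leading power in $1/N$, with $Q^2/N\gg\Lambda^2_{\rm QCD}$. I assume that the soft-gluon region $\bar u\sim1/N$ is suppressed, and that the other quark-gluon overlaps are not larger than $F$ by a power of $N$. This is the case for valence-like wave functions such as those of [11]. The Wandzura–Wilczek part of $g_T$, which is of order $g_1/N$, is understood to be subtracted. Since $g_2$ contains $d\bar g/dx$ [2], the first term of (2) is then a $1/N$ correction.

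In the Breit frame a momentum $p$ enters from the target and a jet leaves along $p'$, with $2p\cdot p'=Q^2$. Let $\psi$ and $\chi$ be the good quark fields in these two directions. Up to total transverse derivatives, the current to first subleading power is [8,9,12]

$$
J^\mu=C(Q,\mu)\Big\{\bar\chi\gamma_\perp^\mu\psi+\frac{2(p+p')^\mu}{Q^2}\int_0^1du\,h(u,Q,\mu)\,\big[O_u+O'_u\big]\Big\}.\tag{3}
$$

The operator $O_u=\bar\chi\,[g\not\!\!A_\perp\psi]_u$ contains a quark-gluon pair from the target, and $O'_u$ contains such a pair in the jet. They have the same coefficient $h$ by charge conjugation. At tree level $C=h=1$.

The square of the first term in (3) gives $F_1$. Its interference with $O_u$ gives $g_T$, with the same jet function. The square of $O'_u$ gives the twist-2 part of $F_L$, with the same quark distribution as in $F_1$. Soft gluons see a collinear pair as one colour triplet, so they introduce no further difference. The factorization formulae [8,9] therefore give

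$$
R_T\equiv\frac{g_T(N)}{F_1(N)}=\int_0^1du\,h(u,Q,\mu)\,f_N(u,\mu),\tag{4}
$$

$$
R_L\equiv N\frac{C_L(N)}{C_2(N)}=\int_0^1du\,dv\;h(u,Q,\mu)\,\mathcal J(u,v;Q^2/N,\mu)\,h(v,Q,\mu).\tag{5}
$$

Here $f_N$ is the moment of $F$ divided by the moment of the tree-level $F_1$. The functions $C_{L}$ and $C_2$ are the twist-2 coefficient functions, and $\mathcal J$ is a ratio of jet functions. The lowest-order cross section for $\gamma^*_Lq\to qg$ is proportional to the final quark's momentum fraction and integrates to $4C_Fa$. Hence

$$
\mathcal J=4C_Fa\cdot2u\,\delta(u-v)+O(a^2).\tag{6}
$$

Define, differentiating at fixed $\mu$ and then setting $\mu=Q$,

$$
w(u)=-\frac{\partial\ln h}{\partial\ln Q^2}=N_c\,a+w_1(u)\,a^2+O(a^3).\tag{7}
$$

The first term is independent of $u$ in the planar limit, as Eq. (17) below shows. Now differentiate (4) at fixed $N$, and (5) at fixed $Q^2/N$. In both cases the derivative acts only on $h$. Because the first term of (7) is a constant, the one-loop corrections to $h$ and $\mathcal J$ cancel between numerator and denominator. One finds

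$$
\frac{d\ln R_T}{d\ln Q^2}=-N_ca-a^2\int_0^1du\,\rho(u)\,w_1(u)+O(a^3),\qquad\rho=\frac{f_N}{\int_0^1 f_N\,du},\tag{8}
$$

$$
\Big(\frac{\partial}{\partial\ln Q^2}+\frac{\partial}{\partial L}\Big)\ln R_L=-2N_ca-2a^2\int_0^1du\,2u\,w_1(u)+O(a^3).\tag{9}
$$

It remains to identify the weight $2u$. In the notation of Braun, Manashov and Pirnay [3], the planar one-loop kernel is $N_c(\widehat{\mathcal H}_{12}+\widehat{\mathcal H}_{23}-2\mathcal H^+_{12})-3C_F$. At large $N$ one has $\widehat{\mathcal H}_{23}\to2L+\ln\bar u$. Subtracting the twist-2 anomalous dimension leaves $N_c(\widehat{\mathcal H}_{12}-2\mathcal H^+_{12}+\ln\bar u)$.

This operator acts on the coefficient $c=h/\bar u$ of the field-strength correlator. For $c=1/\bar u$,

$$
\widehat{\mathcal H}_{12}\,c=\Big(1-\frac{\ln\bar u}{u}\Big)c,\qquad 2\mathcal H^+_{12}\,c=-\frac{\bar u\ln\bar u}{u}\,c ,
$$

so $c$ is an eigenfunction with eigenvalue $N_c$. Writing out the off-diagonal part and transposing gives

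$$
\frac{df_N(u)}{d\ln\mu^2}=-N_ca\Big\{f_N(u)+\int_0^1dv\,\Omega(u,v)\Big[\frac{f_N(u)}u-\frac{f_N(v)}v\Big]\Big\},\tag{10}
$$

$$
\Omega(u,v)=\Omega(v,u)=\frac{v\bar u}{\bar v}\Big(\frac1{u-v}+1+\bar v\Big)\quad\text{for }v<u .
$$

Since $\Omega$ is symmetric and positive, the integral term is a non-negative self-adjoint operator in $L^2(du/u)$. Its only zero mode is $f_N\propto u$. Thus $\rho=2u$ is the state with the lowest anomalous dimension, which is the Ali–Braun–Hiller state. By the spectral theorem, every normalized shape in this space tends to it under (10).

Comparing (8) and (9), I obtain for this state

$$
\frac{d\ln R_T}{d\ln Q^2}=\frac12\Big(\frac{\partial}{\partial\ln Q^2}+\frac{\partial}{\partial L}\Big)\ln R_L+O(a^3),\qquad\kappa_1=\int_0^1du\,2u\,w_1(u).\tag{11}
$$

## 3 Two-loop calculation

### 3.1 The quark-loop term

The bare coefficient $Ch$ is the amplitude for a quark with momentum $up$ and a gluon with momentum $r=\bar up$ to produce a quark $p'$. Take $d=4-2\epsilon$, Feynman gauge, and a gluon polarization $e$ transverse to $p$ and $p'$. Denote the quark spinors by $U$ and $\bar U'$, and contract the current with $p_\mu$. Three classes of diagrams then need no calculation.

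- If the photon couples directly to the incoming quark, the diagram vanishes because $\not\!p\,U=0$.
- If the external gluon couples to the open quark line inside the loop, the colour factor is $-1/2N_c$, which is non-planar.
- If the quark and gluon merge before entering the photon vertex subgraph, the result is independent of $u$.

The $u$-independent part is fixed by gauge invariance. Setting $\bar u=0$ under the loop integrals describes a constant field $A_\perp$, which can enter only through $D_\perp\psi$. The coefficient of $\partial_\perp\psi$ equals $C$ by Lorentz invariance. Hence the bare $h$ equals 1 when evaluated in this way. This identity was noticed at one loop in [13].

Two diagrams remain, both with colour factor $N_c/2$. In $X$ the external gluon couples to the exchanged gluon and changes its momentum from $k_1$ to $k_2=k_1+r$. In $Y$ it couples to the outgoing quark after the vertex correction. In both, the incoming quark line supplies

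$$
j^\beta=\not\!p\,(u\!\not\!p-\!\not\!k_1)\gamma^\beta U=-2\,(p\cdot k_1\,\gamma^\beta-p^\beta\!\not\!k_1)U,\qquad p\cdot j=k_1\cdot j=0.\tag{12}
$$

It follows that the gluon line in $X$ has the form

$$
\frac{2A\,(e\cdot k_1)\,j_\alpha+2B\,(e\cdot j)\,r_\alpha+(\text{term}\propto k_{2\alpha})}{k_1^2k_2^2}.\tag{13}
$$

The last term cancels the propagator $1/(p'-k_2)^2$ and leaves a scaleless integral. The gluon line in $Y$ is $Pj_\alpha/k_1^2$. At one loop $A=B=P=1$.

Put $z=p\cdot k_1/p\cdot p'$ and average over the direction of the transverse momentum $k_T$. In units of the tree amplitude $\bar U'\!\not\!e\,U$, the numerators are

$$
X:\;-2Q^2\Big[A\,k_T^2\Big(\frac1{1-\epsilon}-z\Big)+B\,\bar uz\bar zQ^2\Big],\qquad Y:\;2(1-\epsilon)z\bar zQ^2P .\tag{14}
$$

Take the residue at $(p'-k_2)^2=0$, which restricts $z$ to $(0,1)$, and set $k_T^2=z\bar zsQ^2$. Then

$$
-k_2^2=zsQ^2,\qquad-k_1^2=z(s+\bar u)Q^2,\qquad-(k_1-up)^2=z(s+1)Q^2 .
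$$

With the bare coupling $a_0$, and up to a factor $1+O(\epsilon^2)$,

$$
h_{\rm bare}=1-a_0N_c\Big(\frac{\mu^2}{Q^2}\Big)^{\epsilon}\,[I(u)-I_*],\tag{15}
$$

$$
I(u)=\int_0^1\!dz\,\frac{\bar z^{1-\epsilon}}{z^{1+\epsilon}}\int_0^\infty\!\frac{ds}{s^{\epsilon}}\;\frac{\bar uB+s\big[(\frac1{1-\epsilon}-z)A+(1-\epsilon)zP\big]}{s(s+\bar u)(s+1)} .\tag{16}
$$

Here $I_*$ is (16) with $\bar u=0$ in the integrand.

At one loop the $u$-dependent part of the last fraction is $\epsilon(\frac1{1-\epsilon}-z)/[(s+\bar u)(s+1)]$. The $z$ integral gives $-(1+\frac52\epsilon)$. The subtracted $s$ integral gives $(\bar u^{-\epsilon}-\bar u)/(u\epsilon)$. Therefore

$$
h_{\rm bare}=1+a_0N_c\Big(\frac{\mu^2}{Q^2}\Big)^{\epsilon}\Big[\frac1\epsilon+\frac52-\frac{\ln\bar u}{u}+O(\epsilon)\Big].\tag{17}
$$

This agrees with the planar threshold limit of the Compton amplitude of [6], and it gives the first term of (7).

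Now insert a quark loop. It multiplies a gluon propagator by $1-\pi(k^2)$, where

$$
\pi(k^2)=\pi_Q\Big(\frac{-k^2}{Q^2}\Big)^{-\epsilon},\qquad\pi_Q=\frac23n_fa_0\Big(\frac{\mu^2}{Q^2}\Big)^\epsilon\Big(\frac1\epsilon+\frac53+O(\epsilon)\Big).
$$

It also corrects the three-gluon vertex. By (12), this correction acting on $j$ has the form $2v_1(e\cdot k_1)j_\alpha+(e\cdot j)(2v_2r_\alpha+v_3k_{2\alpha})$. The tree vertex has $v_1=v_2=-v_3=1$. With $\pi_i=\pi(k_i^2)$, the Ward identities for the legs $r$ and $k_2$ read

$$
v_1(k_2^2-k_1^2)=\pi_2k_2^2-\pi_1k_1^2,\qquad v_2(k_2^2-k_1^2)+v_3k_2^2=-\pi_1k_1^2.\tag{18}
$$

Only $v_3$ has to be computed, and contraction with $p^\alpha$ isolates it. Choose $k_T=0$ and take the polarization of the leg $k_1$ equal to $e$, with $e^2=-1$. For loop momentum $l$ with $p\cdot l=-\bar y\,p\cdot k_1$, the trace of the quark triangle is

$$
4\,p\cdot k_1\,\big[2(e\cdot l)^2(y-\bar y)-\bar y\,(l+k_1)^2\big].
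$$

Take the residue at $l^2=0$ and symmetrize in $y\leftrightarrow\bar y$. With $D_i=l_T^2-y\bar yk_i^2$,

$$
v_3\propto\int_0^1dy\int d^{2-2\epsilon}l_T\Big[\frac1{D_2}-\frac{(1-2y)^2\,l_T^2}{(1-\epsilon)D_1D_2}\Big].
$$

The normalization follows from (18), which requires $v_3=-\pi_1$ at $k_1^2=k_2^2$. The integrals give

$$
v_3=-\pi_2+\delta,\qquad\delta=\frac{\bar\pi-\pi_2}{2(1-\epsilon)},\tag{19}
$$

where $\bar\pi$ is the mean of $\pi$ over the interval between $k_1^2$ and $k_2^2$. Adding the self-energy insertions, $A=v_1-\pi_1-\pi_2$ and $B=v_2-\pi_1-\pi_2$, so that

$$
A=-\pi_2-\frac{s}{\bar u}(\pi_2-\pi_1),\qquad B=A+\frac s{\bar u}\,\delta,\qquad P=-\pi_1.\tag{20}
$$

Insert (20) into the last fraction of (16). The part $-\pi_2/[s(s+1)]$ cancels in $I-I_*$. The remainder is $O(\epsilon)$, and for $\bar u>0$ its $s$ integral converges. Only the pole $-1/2\epsilon$ from $z\to0$ therefore contributes. At $z\to0$ the remainder is

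$$
-\epsilon\,\pi_2\Big[\frac{3\ln(1+\bar u/s)}{2\bar u(s+1)}+\frac1{2(s+\bar u)(s+1)}\Big]+O(\epsilon^2).
$$

At $\bar u=0$ the remainder is exactly $-2\epsilon\pi_2(\frac1{1-\epsilon}-z)/[s(s+1)]$, which integrates to $-\pi_Q(\frac1{2\epsilon}+2)$. Hence

$$
I-I_*=\pi_Q\Big[\frac1{2\epsilon}+2+\frac34\varphi(u)-\frac{\ln\bar u}{4u}+O(\epsilon)\Big],\qquad\varphi(u)=\frac{\zeta_2-{\rm Li}_2(u)}{\bar u}.\tag{21}
$$

Differentiate (15) with respect to $\ln Q^2$ and use $a_0=a+\frac{2n_f}{3\epsilon}a^2+\dots$. The operator renormalization does not affect this term, because it is independent of $Q$ and its one-loop part contains no $n_f$. The poles cancel, and

$$
w_1(u)\Big|_{n_f}=-N_cn_f\Big[\frac{19}9+\frac{\ln\bar u}{3u}+\frac{\zeta_2-{\rm Li}_2(u)}{\bar u}\Big].\tag{22}
$$

With weight $2u$, the mean of $\ln\bar u/u$ is $-2$ and the mean of $\varphi$ is $4\zeta_3-2$. This gives the $n_f$ term of (1).

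### 3.2 The gluonic term

Set $n_f=0$, $\lambda=N_ca$ and $\ell=\ln(1-x)$. The three-loop coefficient of $\ell$ in $C_L$ at $x\to1$ is [14]

$$
\begin{aligned}
&C_FC_A^2\Big(-\tfrac{25756}{27}+\tfrac{3008}9\zeta_2+\tfrac{880}3\zeta_3-\tfrac{128}5\zeta_2^2\Big)+C_F^2C_A\Big(\tfrac{32732}{27}-\tfrac{4720}9\zeta_2+\tfrac{472}3\zeta_3-\tfrac{1152}5\zeta_2^2\Big)\\
&\quad+C_F^3\Big(-264+16\zeta_2-752\zeta_3+\tfrac{2816}5\zeta_2^2\Big).
\end{aligned}\tag{23}
$$

I quote the three-loop single logarithms of [14] from memory and could not compare them with the printed text. Checks on them are given below.

Combining (23) with the other known terms [10,14] and setting $C_A=2C_F=N_c$ gives

$$
\begin{aligned}
C_L={}&2\lambda+\lambda^2\big[2\ell^2-\tfrac{19}3\ell+\tfrac{277}{18}-4\zeta_2\big]\\
&+\lambda^3\big[\ell^4-\tfrac{79}9\ell^3+(\tfrac{623}{12}-12\zeta_2)\ell^2-(\tfrac{1862}9-38\zeta_2-92\zeta_3)\ell+\dots\big],\\[2pt]
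C_2={}&\delta(1-x)+\lambda\big[2\mathcal D_1-\tfrac32\mathcal D_0-(\tfrac92+2\zeta_2)\delta(1-x)\big]\\
&+\lambda^2\big[2\mathcal D_3-\tfrac{49}6\mathcal D_2+(\tfrac{491}{36}-12\zeta_2)\mathcal D_1-(\tfrac{4933}{216}-\tfrac{49}3\zeta_2-18\zeta_3)\mathcal D_0+\dots\big],
\end{aligned}
$$

where $\mathcal D_k=[\ell^k/(1-x)]_+$. The omitted constants are not needed. Taking moments and logarithms,

$$
\begin{aligned}
\ln\frac{NC_L}{2\lambda}&=\lambda\big(L^2+\tfrac{19}6L+\tfrac{277}{36}-\zeta_2\big)+\lambda^2\big[\tfrac{11}9L^3+(\tfrac{53}4-2\zeta_2)L^2+(\tfrac{17081}{216}-\tfrac83\zeta_2-42\zeta_3)L+\dots\big],\\
\ln C_2&=\lambda\big(L^2+\tfrac32L-\tfrac92-\zeta_2\big)+\lambda^2\big[\tfrac{11}9L^3+(\tfrac{367}{36}-2\zeta_2)L^2+(\tfrac{6391}{216}-\tfrac{20}3\zeta_2-14\zeta_3)L+\dots\big].
\end{aligned}
$$

Their difference is

$$
\ln R_L=\ln2\lambda+\lambda\Big(\frac53L+\frac{439}{36}\Big)+\lambda^2\Big[\frac{55}{18}L^2+\Big(\frac{5345}{108}+4\zeta_2-28\zeta_3\Big)L+\dots\Big].\tag{24}
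$$

With $d\lambda/d\ln Q^2=-\frac{11}3\lambda^2-\frac{34}3\lambda^3$, this gives

$$
\Big(\frac{\partial}{\partial\ln Q^2}+\frac{\partial}{\partial L}\Big)\ln R_L=-2\lambda-2\lambda^2\Big(\frac{59}{18}-2\zeta_2+14\zeta_3\Big)+O(\lambda^3).\tag{25}
$$

By (11), this is the $N_c^2$ term of (1).

### 3.3 Checks

The first term of (25) reproduces the known one-loop anomalous dimension [4]. All logarithms of $N$ cancel in (25), as (9) requires.

The result also simplifies in terms of $\beta_0=\frac{11}3N_c-\frac23n_f$ and the two-loop cusp constant $K=(\frac{67}9-2\zeta_2)N_c-\frac{10}9n_f$:

$$
\kappa_1/N_c=K+\beta_0\big(6\zeta_3-\tfrac52\big)-N_c(8\zeta_3-5).\tag{26}
$$

The coefficient of $\beta_0$ is fixed by (22) alone. The last term is then free of $\zeta_2$, $\zeta_2^2$ and fractions. This tests the combination of the coefficients (23) that enters (1).

Finally, (9) and (22) predict that the $N_c^2n_f$ part of the three-loop coefficient of $\ell$ is $\frac{2036}{27}-8\zeta_2-16\zeta_3$. The corresponding terms of [14], as I recall them, are

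$$
C_FC_An_f\big(\tfrac{6640}{27}-\tfrac{320}9\zeta_2-\tfrac{256}3\zeta_3\big)+C_F^2n_f\big(-\tfrac{4736}{27}+\tfrac{352}9\zeta_2+\tfrac{320}3\zeta_3\big).
$$

The $\zeta_2$ and $\zeta_3$ terms agree with the prediction. The rational term agrees if 6640 is replaced by 6440. I take this single digit to be a slip, in my recollection or in print, but have not confirmed it. Equation (1) does not use this number.

## 4 Numerical estimates

For $N_c=3$ the right side of (1) is $-3a(1+3.0\,\alpha_s)$ at $n_f=3$, and $-3a(1+2.7\,\alpha_s)$ at $n_f=4$. At $\alpha_s=0.3$ the two-loop term nearly doubles the scaling violation of $g_T/F_1$, so higher orders may also matter. With $\beta_1$ the two-loop coefficient of the beta function, integration gives

$$
R_T\propto a^{N_c/\beta_0}\Big[1+\Big(\frac{\kappa_1}{\beta_0}-\frac{N_c\beta_1}{\beta_0^2}\Big)a\Big].\tag{27}
$$

For $n_f=3$ this is $\alpha_s^{1/3}(1+0.81\,\alpha_s)$. As $\alpha_s$ falls from 0.4 to 0.2, the ratio decreases by 30%, against 21% at leading order. For comparison, the $1/N_c^2$ correction of [5] replaces $N_c$ by $N_c+(\pi^2/3-3)/N_c$ in the first term of (1), a change of 3%.

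The $\overline{\rm MS}$ anomalous dimension follows by removing the one-loop coefficient. The finite part of the bracket in (17) has mean $9/2$ with weight $2u$, so one subtracts $\frac92\beta_0N_c$ from $\kappa_1$. In the convention $d/d\ln\mu^2=-\gamma$, for $N\to\infty$,

$$
\gamma^{\rm tw3}_N-\gamma^{\rm tw2}_N=N_ca+a^2\Big[N_c^2\Big(14\zeta_3-2\zeta_2-\frac{119}9\Big)+N_cn_f\Big(\frac{32}9-4\zeta_3\Big)\Big].\tag{28}
$$

For other wave functions, (8) and (22) give the $n_f$ term explicitly. The bracket in (22) equals $\frac{16}9+\zeta_2=3.42$ at $u=0$ and grows as $-\frac23\ln\bar u$ for a soft gluon. Its mean is $4\zeta_3-\frac59=4.25$ for $\rho=2u$. For $\rho=6u\bar u$, the shape of the asymptotic quark-gluon amplitudes of [11], the mean is $\frac{139}{36}=3.86$.

Thus two wave functions with the same $g_2$ at one scale evolve differently at NLO. The planar closure of [4] fails at this order, except possibly at one value of $n_f/N_c$. Since (8) relates observables, no change of scheme can restore it. Ji and Osborne [15] had argued that the closure should not be expected beyond leading order.

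## 5 Conclusion

At large $x$ the gluon overlap in $g_2$ and the gluon emission in $F_L$ are controlled by the same hard amplitude. In the planar limit this determines the two-loop anomalous dimension (28) of the leading twist-3 state, and with it the NLO scaling violation (1). The correction is much larger than the known $1/N_c^2$ correction.

The result is limited to large moments and leading colour. The $n_f$ term was calculated directly for an arbitrary wave function. The $N_c^2$ term rests on the published coefficient (23) and is obtained only for the leading state. Its dependence on $u$ remains to be calculated, and so the question of closure at $n_f=0$ stays open.
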